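\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof of Near-Optimal Scaling for\\
Polar Codes over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes with $q$ by $q$ Reed-Solomon kernels were shown by Pfister and
Urbanke to approach the capacity of the $q$-ary erasure channel at nearly the
best possible speed when $q$ is large. Their theorem rests on a contraction
estimate for the function $(x(1-x))^{\beta}$, which they derive from Chernoff
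bounds and a separate treatment of four ranges of the binomial distribution.
In this paper, we obtain the estimate by conditioning on a single erasure and
integrating the resulting inequality. No exponential tail bound is used, and
one calculation covers every $q$, every $x\in(0,1)$, and every
$\beta\in(0,\frac12]$. The contraction factor is at most $\sqrt{8/(q\beta)}$,
so the theorem follows over its full range of parameters with a slightly
better exponent.
\end{abstract}

\section{Introduction}

A code of blocklength $N$ with a fixed small error probability must operate
at some distance from capacity. For an erasure channel, the smallest possible
gap is of order $N^{-1/2}$, and random codes attain
it~\cite{Strassen,Polyanskiy}. It is natural to ask how close one can come to
this rate with codes that are easy to decode.

Ar{\i}kan's polar codes~\cite{Arikan} have a gap that decays polynomially in
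$N$. With the original $2\times2$ kernel, however, the decay on the binary
erasure channel is only about $N^{-0.276}$~\cite{Hassani,Mondelli}. Pfister
and Urbanke~\cite{PU} were the first to show that polar codes can bring the
exponent arbitrarily close to $\frac12$. They used the $q\times q$
Reed-Solomon kernels of Mori and Tanaka~\cite{Mori10,Mori14} on the $q$-ary
erasure channel (QEC) with $q$ large. Near-optimal scaling was later proved
for the binary erasure channel~\cite{Fazeli}, for binary-input symmetric
channels~\cite{Guruswami}, and for all discrete memoryless
channels~\cite{Wang}. These later works analyze other kernels, chosen at
random or by search, and we are not aware of a second proof of the explicit
bound in~\cite{PU}.

The Mori-Tanaka codes are defined for each prime power $q$ and have length
$N=q^{n}$ after $n$ polarization steps. We use only the following fact about
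them~\cite{Mori10,Mori14}. One step turns a QEC with erasure rate $x$ into
$q$ effective QECs with erasure rates
\begin{equation}
\psi_{i}(x)=\Pr\big(\mathrm{Bin}(q,x)\geq i+1\big),
\quad i=0,1,\ldots,q-1,\label{eq:psi}
\end{equation}
where $\mathrm{Bin}(q,x)$ is a binomial random variable with $q$ trials and
success probability $x$.

In this work, we give a short proof of the main theorem of~\cite{PU}. As in
that paper, the theorem is reduced to a one-step contraction estimate by the
Lyapunov method of~\cite{Hassani,Mondelli}. The difficulty lies in making
this estimate uniform in $x$, because the binomial law changes from Gaussian
to Poisson behavior near $x=0$ and $x=1$. In~\cite{PU}, this is handled with
the Chernoff bound, two lower bounds on the Kullback-Leibler divergence, a
two-case lemma for the central term, and three Gaussian integrals. All of
these are replaced here by Lemma~\ref{lem:tail}.

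The first step of that lemma is a form of size biasing. Ghosh and
Goldstein~\cite{Ghosh} used size biasing to prove concentration, and our
inequality is a binomial version of the one-step bound of Arratia and
Baxendale~\cite[Lemma~2.1]{Arratia}. They iterate their bound to estimate the
tail at each point. Instead, we apply it once to the erased symbols and once
to the unerased symbols, subtract, and integrate. This controls the whole sum
over effective channels at once.

\section{The Polarization Process}

Starting from $X_{0}=x\in[0,1]$, let $X_{n+1}=\psi_{I_{n}}(X_{n})$, where
$I_{0},I_{1},\ldots$ are independent and uniform on $\{0,\ldots,q-1\}$. Then,
$X_{n}$ is the erasure rate of an effective channel drawn uniformly from the
$N=q^{n}$ available after $n$ steps. For a function $g$ on $[0,1]$, define
\[
(T_{q}g)(x)\triangleq\frac{1}{q}\sum_{i=0}^{q-1}g(\psi_{i}(x)),
\]
so that $\expt[g(X_{n+1})\,|\,X_{n}]=(T_{q}g)(X_{n})$. The probabilities
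in~\eqref{eq:psi} add up to the binomial mean $qx$. Hence, $\expt[X_{n}]=x$
for all $n$.

\begin{defn}
For $\beta\in(0,\frac12]$, we write $V(x)\triangleq(x(1-x))^{\beta}$.
\end{defn}

\begin{lem}
\label{lem:drift} For all $q\geq2$, $\beta\in(0,\frac12]$, and $x\in[0,1]$,
\[
(T_{q}V)(x)\leq\sqrt{\frac{8}{q\beta}}\;V(x).
\]
\end{lem}
\begin{IEEEproof}
The proof is given in Section~\ref{subsec:proof}.
\end{IEEEproof}

The main theorem now follows from two uses of Markov's inequality, as
in~\cite{Hassani,PU}.

\begin{thm}
\label{thm:main} Let $\gamma>0$ and $\beta\in(0,\frac12]$, and suppose that
$N=q^{n}$ satisfies $N^{-\gamma}\leq\frac34$. Then, for every $x\in[0,1]$,
\begin{multline*}
\Pr\big(X_{n}\in[N^{-\gamma},1-N^{-\gamma}]\,\big|\,X_{0}=x\big)\\
\leq N^{\gamma\beta-\frac12+\frac{\ln(8/\beta)}{2\ln q}}
\end{multline*}
and
\begin{multline*}
\Pr\big(X_{n}\geq N^{-\gamma}\,\big|\,X_{0}=x\big)\\
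\leq N^{\gamma\beta-\frac12+\frac{\ln(8/\beta)}{2\ln q}}
+\frac{x}{1-N^{-\gamma}}.
\end{multline*}
\end{thm}
\begin{IEEEproof}
Put $\eta=N^{-\gamma}$ and $\lambda=\sqrt{8/(q\beta)}$. Applying
Lemma~\ref{lem:drift} $n$ times gives
$\expt[V(X_{n})]\leq\lambda^{n}V(x)\leq\lambda^{n}4^{-\beta}$. If
$X_{n}\in[\eta,1-\eta]$, then $V(X_{n})\geq V(\eta)\geq(\eta/4)^{\beta}$
because $\eta\leq\frac34$. Thus,
\[
\Pr\big(X_{n}\in[\eta,1-\eta]\big)\leq\eta^{-\beta}\lambda^{n}
=N^{\gamma\beta-\frac12+\frac{\ln(8/\beta)}{2\ln q}}.
\]
For the second bound, we add
$\Pr(X_{n}>1-\eta)\leq\expt[X_{n}]/(1-\eta)=x/(1-\eta)$.
\end{IEEEproof}

\begin{rem}
Theorem~6 of~\cite{PU} has the same hypotheses and the same two conclusions,
except that $\frac12\ln(8/\beta)$ is replaced by the larger number
\[
\ln6-\tfrac12\ln\beta+\left(\beta-\tfrac12\right)\ln4
=\tfrac12\ln\frac{9\cdot16^{\beta}}{\beta}.
\]
It is therefore implied by Theorem~\ref{thm:main}. In the same way,
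Lemma~\ref{lem:drift} implies~\cite[Lemma~4]{PU}.
\end{rem}

\begin{cor}
Given $\gamma>0$ and $\delta>0$, the following holds for all sufficiently
large $q$, all $n\geq1$, and all $\epsilon\in(0,1)$. On a QEC with erasure
probability $\epsilon$, a fraction at least $1-\epsilon-5N^{-1/2+\delta}$ of
the effective channels have erasure rate below $N^{-\gamma}$.
\end{cor}
\begin{IEEEproof}
Raising $\gamma$ or lowering $\delta$ strengthens the claim, so we may take
$\gamma\geq\frac12\geq\delta$. Then,
$N^{-\gamma}\leq N^{-1/2}\leq\frac34$. With $\beta=\delta/(2\gamma)$ and
$q\geq(8/\beta)^{1/\delta}$, the exponent in Theorem~\ref{thm:main} is at
most $-\frac12+\delta$. Also,
$\epsilon/(1-N^{-\gamma})\leq\epsilon+4N^{-1/2}$. The second bound of the
theorem now gives the claim.
\end{IEEEproof}

\subsection{Numerical Example}

\begin{example}
For $\beta=\frac12$, the factor in Lemma~\ref{lem:drift} is $4/\sqrt{q}$,
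while the factor in~\cite[Lemma~4]{PU} is $6\sqrt{2}/\sqrt{q}$. Take $q=1024$
and a fixed $\eta\in(0,\frac12)$. The fraction of effective channels with
erasure rate in $[\eta,1-\eta]$ is then at most $\eta^{-1/2}N^{-0.3}$,
compared with about $\eta^{-1/2}N^{-0.19}$ from the earlier factor.
\end{example}

\section{Large-Alphabet Erasure Channels}

\subsection{Intuitive Approach}

This subsection is only motivation and is not used in the proof. Let
$F(y)=\Pr(\mathrm{Bin}(q,x)\geq qy)$. The quantity to be bounded is
essentially $\int_{x}^{1}F(y)^{\beta}\dd y$. If $F$ were a Gaussian tail with
variance $\sigma^{2}=x(1-x)/q$, then $f=F^{\beta}$ would satisfy
\[
\frac{\beta(y-x)}{\sigma^{2}}f(y)\leq-f'(y).
\]
The right side integrates to at most $1$, so
$\int_{x}^{1}(y-x)f(y)\dd y\leq\sigma^{2}/\beta$. For $0\leq f\leq1$, the
classical inequality
$(\int_{x}^{1}f)^{2}\leq2\int_{x}^{1}(y-x)f(y)\dd y$ then gives the desired
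order $(q\beta)^{-1/2}$.

The binomial tail satisfies an exact substitute for this differential
inequality. The derivative becomes a difference with step $1/q$, and the
linear weight becomes the function $w$ defined below.

\subsection{Rigorous Approach}

For $x\in(0,1)$ and $\beta\in(0,\frac12]$, define
\[
F_{x}(y)\triangleq\Pr\big(\mathrm{Bin}(q,x)\geq qy\big),\quad
U(x)\triangleq\int_{x}^{1}F_{x}(y)^{\beta}\dd y.
\]

\begin{lem}
\label{lem:tail} We have $U(x)\leq\sqrt{2/(q\beta)}\,V(x)$.
\end{lem}
\begin{IEEEproof}
Write $F=F_{x}$ and, for $y\in[x,1)$, set
\[
a\triangleq\frac{y}{x},\quad b\triangleq\frac{1-y}{1-x},\quad
w(y)\triangleq a^{\beta}-b^{\beta}.
\]
Let $B=E_{1}+\cdots+E_{q}$ be a sum of independent Bernoulli($x$) variables,
and let $G(t)\triangleq\Pr(B-E_{q}\geq qt)$ for real $t$. By symmetry,
$\Pr(E_{q}=1\,|\,B)=B/q$, which is at least $y$ on the event $B\geq qy$.
Since $E_{q}$ is independent of $B-E_{q}$, this gives
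\begin{align*}
x\,G(y-\tfrac1q)&=\Pr(E_{q}=1,\,B\geq qy)\geq yF(y),\\
(1-x)\,G(y)&=\Pr(E_{q}=0,\,B\geq qy)\leq(1-y)F(y).
\end{align*}
In other words, $aF(y)\leq G(y-\frac1q)$ and $bF(y)\geq G(y)$. We raise both
inequalities to the power $\beta$, subtract, and integrate to get
\begin{align}
\int_{x}^{1}w(y)F(y)^{\beta}\dd y
&\leq\int_{x}^{1}\Big(G(y-\tfrac1q)^{\beta}-G(y)^{\beta}\Big)\dd y
\nonumber\\
&=\int_{x-1/q}^{x}G^{\beta}-\int_{1-1/q}^{1}G^{\beta}
\leq\frac1q.\label{eq:moment}
\end{align}

Next, we compare $F^{\beta}$ with the derivative of the weight. One finds
that
\begin{align}
\frac{w'(y)}{\beta}&=\frac{a^{\beta}}{y}+\frac{b^{\beta}}{1-y}\nonumber\\
&\stackrel{(a)}{\geq}F(y)^{\beta}
\left(\frac{a^{2\beta}}{y}+\frac{b^{2\beta}}{1-y}\right)\nonumber\\
&\stackrel{(b)}{\geq}F(y)^{\beta}
\left(\frac{1}{x^{2\beta}}+\frac{1}{(1-x)^{2\beta}}\right)
\stackrel{(c)}{\geq}\frac{F(y)^{\beta}}{V(x)^{2}},\label{eq:slope}
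\end{align}
where $(a)$ holds because $aF(y)\leq G(y-\frac1q)\leq1$ and
$bF(y)\leq b\leq1$. Steps $(b)$ and $(c)$ both follow from $t^{2\beta}\geq t$
for $t\in[0,1]$, applied to $t=y,1-y$ in $(b)$ and to $t=x,1-x$ in $(c)$.

Since $w(x)=0$, integrating~\eqref{eq:slope} shows that
$\int_{x}^{y}F^{\beta}\leq V(x)^{2}w(y)/\beta$. Together
with~\eqref{eq:moment}, this gives
\begin{align*}
U(x)^{2}&=2\int_{x}^{1}F(y)^{\beta}
\left(\int_{x}^{y}F(z)^{\beta}\dd z\right)\dd y\\
&\leq\frac{2V(x)^{2}}{\beta}\int_{x}^{1}w(y)F(y)^{\beta}\dd y
\leq\frac{2V(x)^{2}}{q\beta}.
\end{align*}
\end{IEEEproof}

\subsection{\label{subsec:proof}Proof of Lemma~\ref{lem:drift}}

Both sides vanish for $x\in\{0,1\}$, so let $x\in(0,1)$. As in~\cite{PU}, we
split at the mean and use the symmetry $x\mapsto1-x$. We have
\begin{align*}
(T_{q}V)(x)&\stackrel{(a)}{=}\int_{0}^{1}V(F_{x}(y))\dd y\\
&\leq\int_{0}^{x}(1-F_{x}(y))^{\beta}\dd y
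+\int_{x}^{1}F_{x}(y)^{\beta}\dd y\\
&\stackrel{(b)}{\leq}U(1-x)+U(x)
\stackrel{(c)}{\leq}\sqrt{\frac{8}{q\beta}}\;V(x),
\end{align*}
where $(a)$ holds because $F_{x}(y)=\psi_{i}(x)$ for
$y\in(\frac{i}{q},\frac{i+1}{q}]$, $(b)$ follows from
\[
1-F_{x}(y)=\Pr\big(\mathrm{Bin}(q,1-x)>q(1-y)\big)\leq F_{1-x}(1-y),
\]
and $(c)$ is Lemma~\ref{lem:tail} together with $V(1-x)=V(x)$.
\hfill\IEEEQED

\begin{rem}
The argument also avoids a gap in the arXiv version of~\cite{PU}. There, the
inequality $1-z+z\ln z\geq\frac12(1-z)^{2}$ is proved for $z\in[0,1]$ in
Lemma~15, but Section~III-C applies it for $z\geq2$, where it fails. We have
not checked whether the journal version contains this step.
\end{rem}

\section{Conclusion}

In this paper, we reproved the finite-length scaling theorem of Pfister and
Urbanke, with the constant $9\cdot16^{\beta}$ in its exponent lowered to $8$.
The proof comes down to two estimates for one weight function. Conditioning
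on a single erasure bounds the weighted integral of $F^{\beta}$ by $1/q$, and
the derivative of the weight bounds $F^{\beta}$ itself. Because both hold for
every erasure rate, the Gaussian and Poisson regimes need no separate
treatment.

The constant $8$ has not been optimized. For $\beta=\frac12$, the numerical
results in~\cite{PU} suggest that the best contraction factor is close to
$1.615/\sqrt{q}$ for large $q$, whereas we obtain $4/\sqrt{q}$. Can an
equally short argument give the sharp constant? One may also ask whether a
similar weight would shorten the analysis of the random binary kernels
in~\cite{Fazeli}.

\end{document}
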